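\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bd}{\mathbf d}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[Hodge numbers and Gromov--Witten equivalence]{Hodge numbers and Gromov--Witten equivalence for projective manifolds}
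\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gromov--Witten theory does not determine Hodge numbers. In every dimension $n\geq4$ we construct arbitrarily many simply connected, canonically polarized manifolds which have pairwise different geometric genera, but are related by diffeomorphisms preserving the Chern classes and the Gromov--Witten invariants of all genera.

We also find all linear combinations of Hodge numbers that are determined by the smooth manifold, its Chern classes, an ample class and its Gromov--Witten invariants. They form a space of dimension $2n$, spanned by the Betti numbers, the signatures of the Lefschetz forms and the Euler characteristics $\chi(\Omega^p)$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Hodge numbers in Gromov--Witten theory}

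\subsubsection{Two questions}
Let $X$ be a complex projective manifold of dimension $n$. Its Gromov--Witten (GW) invariants depend only on the deformation class of the underlying symplectic manifold. Several constructions in GW theory nevertheless take the Hodge decomposition as a further input. The Virasoro operators of Eguchi--Hori--Xiong and Katz use the Hodge grading \cite{EHX,Get}. The birational invariants of Katzarkov--Kontsevich--Pantev--Yu combine quantum multiplication with Hodge structures \cite{KKPY}. One would like to know whether this input is redundant, at least numerically.

\begin{question}\label{q-symp}
Are the Hodge numbers of a projective manifold invariants of the underlying symplectic manifold?
\end{question}

\begin{question}\label{q-gw}
Can the Hodge numbers be recovered from the GW invariants together with the classical topological data?
\end{question}

Question~\ref{q-symp} is a well-known open problem, and a positive answer to Question~\ref{q-gw} would solve it. We answer Question~\ref{q-gw} in the negative, and we determine exactly which linear combinations of Hodge numbers can be recovered. We do not settle Question~\ref{q-symp}.

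\subsubsection{Gromov--Witten equivalence}
A \emph{polarized manifold} is a connected projective manifold $X$ with an ample class $\omega\in H^2(X;\Z)$.

\begin{definition}\label{def-equiv}
Two polarized manifolds $(X,\omega)$ and $(X',\omega')$ are \emph{GW-equivalent} if there is an orientation-preserving diffeomorphism $\varphi\colon X\to X'$ such that
\begin{enumerate}
\item $\varphi^*\omega'=\omega$ and $\varphi^*c(X')=c(X)$ in integral cohomology;
\item for every genus $g$, every $\beta\in H_2(X;\Z)$, all $\gamma_i\in H^*(X';\Q)$ and all $e_i\geq0$,
\[
\big\langle \varphi^*\gamma_1\,\psi_1^{e_1},\dots,\varphi^*\gamma_l\,\psi_l^{e_l}\big\rangle^X_{g,\beta}
=\big\langle \gamma_1\psi_1^{e_1},\dots,\gamma_l\psi_l^{e_l}\big\rangle^{X'}_{g,\varphi_*\beta}.
\]
\end{enumerate}
\end{definition}

\subsection{Main results}

\subsubsection{Manifolds of general type}

\begin{theorem}\label{thm-examples}
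For every $n\geq4$ and $N\geq2$ there are simply connected projective $n$-folds $X_1,\dots,X_N$ with ample canonical class such that
\begin{enumerate}
\item the polarized manifolds $(X_\nu,K_{X_\nu})$ are pairwise GW-equivalent;
\item the numbers $h^{3,0}(X_\nu)$ are pairwise distinct, and so are the geometric genera $h^{n,0}(X_\nu)$.
\end{enumerate}
\end{theorem}

\subsubsection{The invariant combinations of Hodge numbers}
Let $\cH_n$ be the space of rational arrays $(h^{p,q})_{0\leq p,q\leq n}$ with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. By a \emph{linear combination of Hodge numbers} we mean a linear form on $\cH_n$. Three families of such forms are
\begin{equation}\label{eq-invariants}
b_k=\sum_{p+q=k}h^{p,q},\qquad
\tau_k=\sum_{p+q=k}(-1)^ph^{p,q},\qquad
\chi_p=\sum_q(-1)^qh^{p,q}.
\end{equation}
The form $\tau_k$ is zero for odd $k$. For even $k$ these forms record the signatures of the Lefschetz forms; see Lemma~\ref{lem-easy}.

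\begin{theorem}\label{thm-linear}
Let $n\geq1$ and let $\ell$ be a linear combination of Hodge numbers of $n$-folds. The following are equivalent.
\begin{enumerate}
\item $\ell$ takes the same value on any two GW-equivalent polarized manifolds.
\item $\ell$ takes the same value on any two GW-equivalent simply connected manifolds polarized by their canonical classes.
\item $\ell$ is a linear combination of the forms $b_k$, $\tau_k$ and $\chi_p$.
\end{enumerate}
These forms span a subspace of dimension $2n$ in $\cH_n^*$, which has dimension $\lfloor (n+2)^2/4\rfloor$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The two dimensions agree exactly when $n\leq3$. So the bound $n\geq4$ in Theorem~\ref{thm-examples} is optimal.
\item The forms \eqref{eq-invariants} are already determined by part (1) of Definition~\ref{def-equiv}. Thus GW invariants give no linear information on Hodge numbers beyond the Hodge--Riemann relations and the Riemann--Roch theorem.
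\end{enumerate}
\end{remark}

\subsubsection{Symplectic forms and rational varieties}
In dimension four the examples can also be given the same almost complex structure.

\begin{corollary}\label{cor-forms}
For every $N$ there is a closed simply connected $8$-manifold carrying $N$ symplectic forms which are cohomologous, are homotopic through nondegenerate $2$-forms, have the same GW invariants, and are K\"ahler for projective structures with pairwise different Hodge numbers.
\end{corollary}

Hence either Hodge numbers are not invariant under symplectic deformation equivalence, or these forms are inequivalent for a reason that neither their formal data nor their GW invariants detect.

The GW invariants of the manifolds constructed for Theorem~\ref{thm-examples} vanish in nonzero degree. Blowing up produces examples that are rational, and so have many nonzero invariants.

\begin{corollary}\label{cor-rational}
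In every sufficiently large dimension there are arbitrarily many pairwise GW-equivalent polarized rational manifolds with pairwise different $h^{4,1}$.
\end{corollary}

\subsection{Relation to earlier work}

\subsubsection{Hirzebruch's problem}
Hirzebruch asked which linear combinations of Hodge and Chern numbers are topological invariants \cite[Problem 31]{Hir}. Kotschick answered this for Chern numbers \cite{Kot}. Kotschick and Schreieder answered it for Hodge numbers \cite{KS}: the oriented diffeomorphism invariants are spanned by the Betti numbers and the signature. Theorem~\ref{thm-linear} solves the corresponding problem when the Chern classes, the polarization and the GW invariants are fixed as well. A pair of diffeomorphic manifolds with different $\chi_p$ says nothing about this problem, since $\chi_p$ is a Chern number.

Voisin studied the constraints that the cohomology algebra places on Hodge structures \cite{Voi}. In the positive direction, GW theory detects a good deal of birational geometry. For recent work on threefolds, see \cite{Cai} on rationality and \cite{Wu} on the Kodaira dimension.

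\subsubsection{The construction}
Libgober and Wood found diffeomorphic complete intersections of different multidegrees by a counting argument \cite{LW}, and explicit examples with different first Chern classes are given in \cite{WD}. We start from diffeomorphic complete intersections $T_\nu$ of dimension $k<n$ with different Hodge numbers. They necessarily have different Chern classes.

We then take $n$-dimensional ample complete intersections $X_\nu\subset T_\nu\times\bP^m$. Their bidegrees are chosen so that the normal bundles cancel the differences between the tangent bundles of the $T_\nu$. By the Lefschetz theorem, the Hodge numbers of $T_\nu$ survive below the middle degree of $X_\nu$.

To prove that the $X_\nu$ are diffeomorphic we use Kreck's modified surgery \cite{Kre}. The device of killing torsion bordism obstructions by equations of highly divisible degree is due to Traving and Kreck; see \cite{Kre,CN}.

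\subsection{Plan of the paper}
Section~\ref{sec-diamonds} contains the linear algebra of Hodge diamonds. In Section~\ref{sec-ci} we construct the manifolds $T_\nu$, and in Section~\ref{sec-product} we choose the bidegrees. In Section~\ref{sec-bordism} we pass to cyclic covers and construct the diffeomorphisms. The main results are proved in Section~\ref{sec-proofs}.

\section{Hodge diamonds and their invariants}\label{sec-diamonds}

\subsection{The classical invariants}
We write $h(X)\in\cH_n$ for the Hodge diamond of $X$, and $\chi_t(X)=\sum_p\chi_p(X)\,t^p$.

\begin{lemma}\label{lem-easy}
If $(X,\omega)$ and $(X',\omega')$ satisfy part (1) of Definition~\ref{def-equiv}, then all the forms \eqref{eq-invariants} agree on $h(X)$ and $h(X')$.
\end{lemma}

\begin{proof}
This is clear for $b_k$, and for $\chi_p$ it follows from the Hirzebruch--Riemann--Roch theorem. Let $k\leq n$ be even and consider the form $\int_X\alpha\,\alpha'\,\omega^{n-k}$ on $H^k(X;\R)$. By the Hodge--Riemann relations, the primitive cohomology of even degree $j\leq k$ contributes
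\[
\sum_{p+q=j}(-1)^p\big(h^{p,q}-h^{p-1,q-1}\big)=\tau_j+\tau_{j-2}
\]
to its signature. So the signature is $\tau_k+2\tau_{k-2}+\dots+2\tau_0$. This determines $\tau_k$ for $k\leq n$ by induction. Finally $\tau_{2n-k}=(-1)^n\tau_k$.
\end{proof}

\subsection{The rows of a diamond}
Let
\begin{align*}
\cP_k&=\{P\in\Q[t]\mid \deg P\leq k,\ P(t)=(-t)^kP(1/t)\},\\
\cP_k^0&=\{P\in\cP_k\mid P(1)=P(-1)=0\}.
\end{align*}
We have $\dim\cP_k=\lfloor k/2\rfloor+1$. The space $\cP_k^0$ is zero for $k\leq2$, and has dimension $\lfloor (k-1)/2\rfloor$ for $k\geq3$. For $h\in\cH_n$ and $k\leq n$, we encode the $k$-th row of $h$ by
\[
\row_k(h)=\sum_p(-1)^{k-p}h^{p,k-p}\,t^p\in\cP_k.
\]
Its values at $t=-1$ and $t=1$ are $(-1)^kb_k$ and $(-1)^k\tau_k$. Let $\cD_n\subset\cH_n$ be the common kernel of the forms \eqref{eq-invariants}.

\begin{lemma}\label{lem-rows}
The map $(\row_k)_{k<n}\colon\cD_n\to\bigoplus_{k<n}\cP_k^0$ is an isomorphism. In particular, $\cD_n$ has codimension $2n$ in $\cH_n$.
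\end{lemma}

\begin{proof}
Prescribe the rows with $k<n$. The rows with $k>n$ are then given by symmetry. The equations $\chi_p=0$ determine the middle row, and this row is symmetric. The identities
\[
\sum_p(-1)^p\chi_p=\sum_k(-1)^kb_k,\qquad \sum_p\chi_p=\sum_k(-1)^k\tau_k
\]
show that $b_n=\tau_n=0$. This proves the first claim. It follows that $\dim\cD_n=\lfloor(n-2)^2/4\rfloor$, while $\dim\cH_n=\lfloor(n+2)^2/4\rfloor$.
\end{proof}

\section{Complete intersections with prescribed Chern characters}\label{sec-ci}

\subsection{Multidegrees and power sums}
Fix $k\geq3$. A \emph{multidegree} is a finite multiset $\bd$ of positive integers, and its \emph{total degree} is the product of its elements. Let $T(\bd)$ be a smooth $k$-dimensional complete intersection of multidegree $\bd$. It is simply connected, and $H^2(T(\bd);\Z)$ is generated by the hyperplane class $x$. Its tangent bundle has Chern character
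\begin{equation}\label{eq-ch}
k+\sum_{j=1}^k s_j(\bd)\,\frac{x^j}{j!},\qquad s_j(\bd)=k+1+\sum_{d\in\bd}(1-d^j).
\end{equation}
So every Chern number of $T(\bd)$ is the total degree times a universal polynomial in $s_1,\dots,s_k$. This polynomial is homogeneous of weight $k$ when $s_j$ is given weight $j$.

The next lemma says that, up to scaling, the $s_j$ can be varied freely while the total degree is kept fixed.

\begin{lemma}\label{lem-box}
There is a nonempty open set $U\subset\R^k$ with the following property. For any points $u_1,\dots,u_N\in U\cap\Q^k$ and any integer $\Lambda\geq1$, there are an integer $M\geq1$ and multidegrees $\bd_1,\dots,\bd_N$ such that
\begin{enumerate}
\item all $\bd_\nu$ have the same total degree, and it is divisible by $((k+1)!)^{k+2}$;
\item $s_j(\bd_\nu)=M^ju_{\nu,j}\in\Lambda\Z$ for all $\nu$ and all $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
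By interpolation there are an integer $\lambda\geq1$ and polynomials $R_1,\dots,R_k\in\Z[z]$ with
\[
R_j(1)=R_j'(1)=0,\qquad R_j(2^i)=\lambda\delta_{ij}\quad(1\leq i\leq k).
\]
Write $R_j=\sum_em_ez^e$. Let $Q_j$ be the multiset containing $2^e$ with multiplicity $\max(m_e,0)$, and let $P_j$ contain $2^e$ with multiplicity $\max(-m_e,0)$. Then $P_j$ and $Q_j$ have the same cardinality and the same product, and
\[
\sum_{d\in Q_j}d^i-\sum_{d\in P_j}d^i=\lambda\delta_{ij}\qquad(1\leq i\leq k).
\]
Write $2^lP_j$ for the multiset obtained by multiplying each element by $2^l$. Replacing a copy of $2^lP_j$ by $2^lQ_j$ in a multidegree lowers $s_j$ by $\lambda2^{lj}$. It changes neither the total degree nor the other $s_i$.

Fix an integer $\kappa\geq k+2$ with $k+1+\kappa\equiv0\pmod\lambda$. For $L\geq1$, let $\bd^L$ consist of
\begin{itemize}
\item $\kappa$ copies of the number $\lambda(k+1)!$, and
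\item $\lambda(2^j-1)$ copies of $2^lP_j$, for each $1\leq j\leq k$ and $0\leq l<L$.
\end{itemize}
Then $s_i(\bd^L)\equiv0\pmod\lambda$. Summing geometric series gives
\[
s_i(\bd^L)=-C_i2^{Li}+O(L)\qquad(L\to\infty),
\]
with constants $C_i$. Given integers $0\leq n_j<2^{Lj}$, expand $n_j$ in base $2^j$ and make as many replacements of $2^lP_j$ as the $l$-th digit prescribes. The result is a multidegree with the same total degree as $\bd^L$ and with $s_j=s_j(\bd^L)-\lambda n_j$.

Set $U=\prod_j(-C_j-\lambda,-C_j)$. Choose $M_0\geq1$ such that $M_0u_{\nu,j}\in\lambda\Lambda\Z$ for all $\nu,j$, and put $M=M_0\lceil2^L/M_0\rceil$. The numbers
\[
n_{\nu,j}=\frac{s_j(\bd^L)-M^ju_{\nu,j}}{\lambda}
\]
are integers. As $L\to\infty$, the ratio $n_{\nu,j}/2^{Lj}$ tends to $(-C_j-u_{\nu,j})/\lambda\in(0,1)$. So for large $L$ the replacements above produce the required multidegrees.
\end{proof}

\subsection{Diffeomorphic complete intersections}
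We use the following theorem of Kreck and Traving.

\begin{theorem}[{\cite[Theorem A]{Kre}}]\label{thm-KT}
Consider two complete intersections of dimension $k\geq3$ with the same total degree $\prod_pp^{v_p}$. Suppose that
\[
v_p\geq\frac{2k+1}{2(p-1)}+1\quad\text{for all primes $p$ with $p(p-1)\leq k+1$}.
\]
If their Pontryagin classes, written as multiples of the powers of $x$, and their Euler characteristics agree, then they are diffeomorphic.
\end{theorem}

The diffeomorphism sends $x$ to $\pm x$. The equations can be deformed to real ones, and complex conjugation then changes the sign of $x$. We may therefore assume that $x$ is preserved. The orientation is then preserved too, because $\int x^k>0$.

\begin{proposition}\label{prop-T}
Let $\ell$ be a linear form on $\cP_k$ that is not identically zero on $\cP_k^0$, and let $N,\Lambda\geq1$. There are $k$-dimensional complete intersections $T_\nu=T(\bd_\nu)$, $1\leq\nu\leq N$, such that
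\begin{enumerate}
\item they are related by diffeomorphisms preserving $x$ and the orientation;
\item $\Lambda$ divides $s_j(\bd_\nu)$ for $1\leq j\leq k$;
\item the numbers $\ell(\chi_t(T_\nu))$ are pairwise distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ and $\Phi$ be the universal polynomials that express the Chern numbers $c_k$ and $\ell(\chi_t)$ in terms of the power sums $s_1,\dots,s_k$ of the Chern roots. Let $m\geq3$ be the largest odd integer with $m\leq k$. By Newton's formulas,
\[
E=As_m+A',
\]
where $A'$ does not involve $s_m$. Here $A$ is a nonzero constant if $k$ is odd, and a nonzero multiple of $s_1$ if $k$ is even. Where $s_1\neq0$ we can therefore use $E$ as a coordinate in place of $s_m$. This change of coordinates and its inverse preserve rational points. In the new coordinates $\Phi$ is a polynomial, except that negative powers of $s_1$ may occur.

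We claim that, in the new coordinates, $\Phi$ depends on some $s_i$ with $i$ odd. The argument follows Kotschick's comparison of Pontryagin numbers with the $\chi_p$ \cite{Kot}. Suppose the claim is false. By homogeneity,
\[
\Phi=\alpha E+\Psi(s_2,s_4,\dots)
\]
for a constant $\alpha$ and a polynomial $\Psi$. So $\ell(\chi_t)-\alpha c_k$ is a combination of Pontryagin numbers, and it vanishes on every product with $\bP^1$. For $2i<k$ the products $(\bP^1)^{k-2i}\times(\bP^2)^i$ have
\[
\chi_t=(1-t)^{k-2i}(1-t+t^2)^i.
\]
These polynomials vanish to different orders at $t=1$, so they form a basis of $\{P\in\cP_k\mid P(1)=0\}$. Since $c_k$ is the value of $\chi_t$ at $t=-1$, we get $\ell(P)=\alpha P(-1)$ on this space. Then $\ell$ vanishes on $\cP_k^0$, a contradiction.

Choose a rational point of $U$ at which $s_1\neq0$ and, in the new coordinates, $\partial\Phi/\partial s_i\neq0$. Varying $s_i$ alone, we obtain $u_1,\dots,u_N\in U\cap\Q^k$ with the same even-indexed coordinates, the same value of $E$, and pairwise distinct values of $\Phi$.

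Apply Lemma~\ref{lem-box} to these points. The resulting $T_\nu$ satisfy (2) and (3). They have the same total degree, Pontryagin classes and Euler characteristic. The divisibility hypothesis of Theorem~\ref{thm-KT} holds, so (1) follows.
\end{proof}

\begin{remark}\label{rem-span}
Outside the middle row, all $T_\nu$ have the Hodge numbers of $\bP^k$. Hence
\[
\row_k\big(h(T_2)-h(T_1)\big)=\chi_t(T_2)-\chi_t(T_1).
\]
This polynomial lies in $\cP_k^0$, because the Euler characteristics and the signatures agree. Since $\ell$ is arbitrary, for each fixed $\Lambda$ these differences span $\cP_k^0$.
\end{remark}

\section{Complete intersections in a product}\label{sec-product}

\subsection{The setting}
Fix $3\leq k<n$. Let $T_1,\dots,T_N$ satisfy (1) and (2) of Proposition~\ref{prop-T}, for an integer $\Lambda=\Lambda(k,n)$ to be specified in Lemma~\ref{lem-bidegrees}. We identify their underlying oriented manifolds with a single manifold $T$, compatibly with $x$. The cohomology of $T$ is torsion-free.

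Let $L$ be the hyperplane bundle on a projective space and let $y=c_1(L)$. We write $\cO(a,b)$ for the line bundle with first Chern class $ax+by$ on the product of $T_\nu$ with that space.

\subsection{The choice of bidegrees}

\begin{lemma}\label{lem-bidegrees}
There is an integer $\Lambda=\Lambda(k,n)$ with the following property. If $\Lambda$ divides all the $s_i(\bd_\nu)$, then there are multisets $S_1,\dots,S_N$ of pairs $(a,b)$ of positive integers such that the following quantities do not depend on $\nu$:
\begin{enumerate}
\item the cardinality $r$ of $S_\nu$;
\item $\sum_{S_\nu}a^i-s_i(\bd_\nu)$, for $1\leq i\leq k$;
\item $\sum_{S_\nu}a^ib^j$, for $0\leq i\leq k$ and $1\leq j\leq n+1$;
\item $\prod_{S_\nu}(ax+by)\in\Z[x,y]/(x^{k+1})$.
\end{enumerate}
We can also arrange that $r>k$ and that, with $m=n-k+r$,
\begin{equation}\label{eq-positive}
\sum_{S_\nu}a-s_1(\bd_\nu)\geq n,\qquad \sum_{S_\nu}b-(m+1)\geq n.
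\end{equation}
\end{lemma}

\begin{proof}
Put
\[
G(w)=\prod_{j=1}^{n+1}(w-2^j)\prod_{i=1}^k(2^iw-1),
\]
so that $G(1)\neq0$. Let $F_\nu(z)$ be the polynomial of degree at most $k$ with
\[
F_\nu(1)=0,\qquad F_\nu(2^i)=\frac{s_i(\bd_\nu)}{G(1)}\quad(1\leq i\leq k).
\]
By Lagrange's formula, there is a $\Lambda$ depending only on $k$ and $n$ for which $F_\nu$ has integer coefficients.

Write $F_\nu(z)G(w)=\sum m^\nu_{ef}z^ew^f$, where $0\leq e\leq k$ and $0\leq f\leq\deg G$. Choose an integer $C$ with $m^\nu_{ef}+C\geq0$ for all indices. Let $S_\nu$ contain the pair $(2^e,2^f)$ with multiplicity $m^\nu_{ef}+C$. Up to terms independent of $\nu$, we have
\[
\sum_{S_\nu}a^ib^j=F_\nu(2^i)\,G(2^j)\quad(i,j\in\Z),\qquad
\sum_{S_\nu}\log_2b=F_\nu(1)\,G'(1)=0.
\]
The first formula gives (1), (2) and (3). With $j=-i$, it also shows that the power sums $\sum(a/b)^i$ for $1\leq i\leq k$ are independent of $\nu$. So are the first $k$ elementary symmetric functions of the ratios $a/b$. The second formula shows that $\prod b$ is independent of $\nu$, and (4) follows.

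Finally, adjoining the pair $(2,2)$ to every $S_\nu$ preserves (1)--(4). It raises the left sides of \eqref{eq-positive} by $2$ and $1$ respectively. We adjoin sufficiently many such pairs.
\end{proof}

\subsection{Normal bundles and fundamental classes}
Let $V_\nu=\bigoplus_{S_\nu}\cO(a,b)$, and let
\[
Y_\nu\subset T_\nu\times\bP^m
\]
be the zero locus of a general section of $V_\nu$. It is smooth of dimension $n$. Set
\[
B=T\times\bP^{n+1}\subset T\times\bP^m.
\]
By cellular approximation, the inclusion of $Y_\nu$ is homotopic to a map $f_\nu\colon Y_\nu\to B$.

\begin{proposition}\label{prop-normal}
There is a virtual complex bundle $\xi$ on $B$ such that $f_\nu^*\xi$ is the stable complex normal bundle of $Y_\nu$ for every $\nu$. The class $(f_\nu)_*[Y_\nu]\in H_{2n}(B;\Z)$ is independent of $\nu$.
\end{proposition}

\begin{proof}
Up to trivial summands, the stable normal bundle of $Y_\nu$ is the pullback of
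\[
\xi_\nu=V_\nu-\mathcal T_{T_\nu}-(m+1)L\in K(B),
\]
where $\mathcal T$ denotes the holomorphic tangent bundle. On $B$ we have $x^{k+1}=y^{n+2}=0$. So \eqref{eq-ch} and parts (1)--(3) of Lemma~\ref{lem-bidegrees} show that $\ch(\xi_\nu)$ is independent of $\nu$. Since $H^*(B;\Z)$ is torsion-free, the Chern character is injective on $K(B)$. Thus all the $\xi_\nu$ are equal.

The class of $Y_\nu$ in $T\times\bP^m$ is Poincar\'e dual to $\prod_{S_\nu}(ax+by)$, which is independent of $\nu$ by part (4). The map $H_{2n}(B;\Z)\to H_{2n}(T\times\bP^m;\Z)$ is injective, and the second claim follows.
\end{proof}

\section{Cyclic covers, bordism and diffeomorphism}\label{sec-bordism}

\subsection{Killing the torsion in bordism}

\subsubsection{Twisted bordism}
For a virtual complex bundle $\eta$ on $B$, let $\Omega_{2n}(\eta)$ be the bordism group of closed $2n$-manifolds $Y$ with a map $f\colon Y\to B$ and a stable isomorphism of the real normal bundle with $f^*\eta$. By the Pontryagin--Thom construction, it is the homotopy group $\pi_{2n}$ of the Thom spectrum $\mathrm{Th}(\eta)$, normalized to rank zero.

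The skeleta of $B$ give a filtration
\[
0=F_{-1}\subset F_0\subset\dots\subset F_{2n}=\Omega_{2n}(\eta).
\]
The quotient $F_i/F_{i-1}$ is a subquotient of the cellular chain group $C_i(B;\pi^s_{2n-i})$, where $\pi^s_j$ is the $j$-th stable homotopy group of spheres. The subgroup $F_{2n-1}$ is the kernel of the map $[Y,f]\mapsto f_*[Y]\in H_{2n}(B;\Z)$.

\subsubsection{The power map}
Fix an integer $q\geq7$ that is divisible by the orders of the finite groups $\pi^s_1,\dots,\pi^s_{2n}$. The fibrewise power map $L\to L^{\otimes q}$ is proper. Writing $\eta=(\eta-L)+L$, we see that it induces a map of Thom spectra, and hence a homomorphism
\[
\rho\colon\Omega_{2n}(\eta)\to\Omega_{2n}(\eta-L+L^{\otimes q}).
\]

\begin{lemma}\label{lem-cover}
\begin{enumerate}
\item We have $\rho(F_i)\subset F_{i-1}$ for $i<2n$.
\item Let $(Y,f)$ represent a class in $\Omega_{2n}(\eta)$, and let $g$ be a section of $f^*L^{\otimes q}$ transverse to zero. Then $\rho[Y,f]$ is represented by the cyclic cover
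\[
Y'=\{w\in f^*L\mid w^q=g\},
\]
with the composite map $Y'\to Y\to B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map of Thom spectra preserves the skeleton filtration. Over each cell it is a suspension of a map $S^2\to S^2$ of degree $q$. So it acts on $C_i(B;\pi^s_{2n-i})$ as multiplication by $q$, which is zero for $i<2n$. This proves (1).

The total space of $f^*L$ has stable normal bundle $f^*(\eta-L)$. The Pontryagin--Thom map of $Y$ is obtained from an embedding of this total space and from its tautological section $w$, whose zero locus is $Y$. Composing with the power map replaces $w$ by $w^q$. The homotopy $w^q-sg$, $0\leq s\leq1$, is proper. Its endpoint is transverse to zero and has zero locus $Y'$. This proves (2).
\end{proof}

\subsubsection{The manifolds $X_\nu$}
Choose general forms $g_1,\dots,g_{2n}$ of degree $q$ on $\bP^m$. Define
\[
Z=\{w_i^q=g_i,\ 1\leq i\leq2n\}\subset\bP^{m+2n},\qquad
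X_\nu=Y_\nu\times_{\bP^m}Z\subset T_\nu\times Z.
\]
Then $Z$ is a smooth complete intersection of dimension $m>n$. The manifold $X_\nu$ is obtained from $Y_\nu$ by $2n$ successive cyclic covers along smooth divisors. It is also a smooth complete intersection of ample divisors in $T_\nu\times Z$.

Let $\tilde f_\nu\colon X_\nu\to B$ be the composite with $f_\nu$, and put
\[
\tilde\xi=\xi+2n\,(L^{\otimes q}-L).
\]
By adjunction, $\tilde f_\nu^*\tilde\xi$ is the stable complex normal bundle of $X_\nu$.

\begin{proposition}\label{prop-bordant}
The maps $\tilde f_\nu$ are $n$-connected. The manifolds $(X_\nu,\tilde f_\nu)$ represent the same class in $\Omega_{2n}(\tilde\xi)$, and they have the same Euler characteristic.
\end{proposition}

\begin{proof}
By the Lefschetz theorem, $X_\nu\to T\times Z$ is $n$-connected and $Z\to\bP^\infty$ is $m$-connected. The inclusion $B\to T\times\bP^\infty$ is $(2n+3)$-connected. This gives the first claim.

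By Proposition~\ref{prop-normal}, the $(Y_\nu,f_\nu)$ define classes in $\Omega_{2n}(\xi)$ whose differences lie in $F_{2n-1}$. By Lemma~\ref{lem-cover}, the map $\rho^{2n}$ annihilates $F_{2n-1}$ and sends $[Y_\nu,f_\nu]$ to $[X_\nu,\tilde f_\nu]$. This gives the second claim.

The Euler characteristic of $X_\nu$ is the value of $c_n(-\tilde\xi)$ on $(\tilde f_\nu)_*[X_\nu]$, so it depends only on the bordism class.
\end{proof}

\subsection{From bordism to diffeomorphism}
We use the simply connected case of Kreck's classification in the following form.

\begin{theorem}[{\cite[Theorem 5]{Kre}}]\label{thm-kreck}
Let $n\geq3$, let $B$ be a simply connected finite complex, and let $\eta$ be a stable vector bundle on $B$. Suppose that $(M_0,f_0)$ and $(M_1,f_1)$ represent the same class in $\Omega_{2n}(\eta)$, that $f_0$ and $f_1$ are $n$-connected, and that $M_0$ and $M_1$ have the same Euler characteristic. If $n$ is even, suppose also that the intersection form on the kernel of $\pi_n(M_0)\to\pi_n(B)$ contains a hyperbolic plane.

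Then $M_0$ and $M_1$ are joined by an $h$-cobordism over their common normal $(n-1)$-type. In particular, there is an orientation-preserving diffeomorphism $\varphi\colon M_0\to M_1$ with $\varphi^*f_1^*=f_0^*$ on $H^2(B;\Z)$.
\end{theorem}

\begin{lemma}\label{lem-hyperbolic}
If $n$ is even, the kernel of $\pi_n(X_\nu)\to\pi_n(B)$ contains a hyperbolic plane.
\end{lemma}

\begin{proof}
Let $X_\nu\to Y'$ be the last of the cyclic covers, given by $w^q=g_{2n}$. Since $r>k$, the product $\prod_{S_\nu}(ax+by)$ contains $x^ky^{r-k}$ with a positive coefficient. Hence $\int_{Y_\nu}y^n>0$, and $Y'\to\bP^m$ is an immersion at a general point. Near such a point, $n$ affine coordinates $z_1,\dots,z_n$ of $\bP^m$ are local coordinates on $Y'$.

Specialize $g_{2n}$ to the homogenization of $z_1^3+z_2^2+\dots+z_n^2$ in degree $q$. The cover acquires the isolated singularity
\[
w^q=z_1^3+z_2^2+\dots+z_n^2.
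\]
Its Milnor fibre embeds in the nearby smooth covers, and its map to $B$ is null-homotopic. The smooth covers form a connected family, so the same is true for $X_\nu$.

Since $q\geq7$, this Milnor fibre contains that of $w^7=z_1^3+z_2^2+\dots+z_n^2$, a suspension of the singularity $E_{12}$. The latter fibre is $(n-1)$-connected. For even $n$ its intersection form is, up to sign, the sum of $E_8$ and two hyperbolic planes \cite{Gab}.
\end{proof}

\begin{proposition}\label{prop-X}
The manifolds $X_\nu$ are simply connected, have ample canonical class, and are pairwise GW-equivalent with the canonical polarization. The diffeomorphisms preserve $x$ and $y$. Moreover,
\begin{equation}\label{eq-lefschetz}
h^{i,j}(X_\nu)=\sum_{e\geq0}h^{i-e,j-e}(T_\nu)\qquad\text{for } i+j<n.
\end{equation}
\end{proposition}

\begin{proof}
Simple connectivity and \eqref{eq-lefschetz} follow from the Lefschetz theorem. By Proposition~\ref{prop-bordant}, Lemma~\ref{lem-hyperbolic} and Theorem~\ref{thm-kreck}, the $X_\nu$ are related by orientation-preserving diffeomorphisms that preserve $x$ and $y$. The total Chern class of $X_\nu$ is $\tilde f_\nu^*c(-\tilde\xi)$. It is a polynomial in $x$ and $y$ with integer coefficients, and the class $c(-\tilde\xi)$ does not depend on $\nu$. So the diffeomorphisms preserve the Chern classes, and in particular the canonical class.

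By adjunction,
\[
K_{X_\nu}=\Big(\sum_{S_\nu}a-s_1(\bd_\nu)\Big)x+\Big(\sum_{S_\nu}b-(m+1)+2n(q-1)\Big)y.
\]
The classes $x$ and $y$ are nef, and $x+y$ is very ample. By \eqref{eq-positive}, $K_{X_\nu}$ is ample and $K_{X_\nu}\cdot\beta\geq n$ for every nonzero effective curve class $\beta$.

We now compare the GW invariants, using the standard properties of the virtual class \cite{Beh}. If $\beta$ is not effective, the moduli spaces are empty. If $\beta\neq0$ is effective, the virtual dimension of $\Mbar_{g,0}(X_\nu,\beta)$ is
\[
(n-3)(1-g)-K_{X_\nu}\cdot\beta\leq(n-3)-n<0.
\]
So its virtual class vanishes. The virtual class of $\Mbar_{g,l}(X_\nu,\beta)$ is the flat pullback of this one, and it vanishes too.

For $\beta=0$ the moduli space is $\Mbar_{g,l}\times X_\nu$. Its virtual class is Poincar\'e dual to the Euler class of $\mathbb E^\vee\boxtimes\mathcal T_{X_\nu}$, where $\mathbb E$ is the Hodge bundle. The resulting invariants depend only on the cohomology ring, the orientation and the Chern classes, all of which are preserved.
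\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-examples}}
Take $k=3$ and $\ell(P)=P(0)$. The space $\cP_3^0$ is spanned by $(1-t)^2(1+t)$, on which $\ell$ is nonzero. Proposition~\ref{prop-T}, with $\Lambda=\Lambda(3,n)$, gives threefolds $T_\nu$ with pairwise distinct values of $\chi(\cO)=1-h^{3,0}$.

Let $X_\nu$ be the $n$-folds of Proposition~\ref{prop-X}. By \eqref{eq-lefschetz} we have $h^{3,0}(X_\nu)=h^{3,0}(T_\nu)$, and $h^{p,0}(X_\nu)=0$ for all other $p$ with $0<p<n$. So the numbers $h^{3,0}(X_\nu)$ are pairwise distinct. The number
\[
\chi(\cO_{X_\nu})=1-h^{3,0}(X_\nu)+(-1)^nh^{n,0}(X_\nu)
\]
is independent of $\nu$ by Lemma~\ref{lem-easy}. Hence the geometric genera are pairwise distinct as well. \qed

\subsection{Proof of Theorem~\ref{thm-linear}}
Lemma~\ref{lem-easy} shows that (3) implies (1), and (1) clearly implies (2). The dimension count is in Lemma~\ref{lem-rows}. It remains to prove that (2) implies (3).

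Let $\cD\subset\cH_n$ be the span of the differences $h(X')-h(X)$, over all pairs as in (2). Then $\cD\subset\cD_n$, and we must show that equality holds.

Fix $3\leq k<n$. Apply Propositions~\ref{prop-T} and~\ref{prop-X} with $N=2$, and let $\delta=h(X_2)-h(X_1)\in\cD$. By \eqref{eq-lefschetz},
\[
\row_j(\delta)=0\quad(j<k),\qquad \row_k(\delta)=\row_k\big(h(T_2)-h(T_1)\big).
\]
By Remark~\ref{rem-span}, the polynomials on the right span $\cP_k^0$. Also $\cP_k^0=0$ for $k\leq2$. Descending induction on $k$ now shows that $\cD$ maps onto $\bigoplus_{k<n}\cP_k^0$. By Lemma~\ref{lem-rows}, $\cD=\cD_n$. \qed

\subsection{Proof of Corollary~\ref{cor-forms}}
Take $4N$ fourfolds from the proof of Theorem~\ref{thm-examples}, and identify them with one oriented manifold $X$. We claim that at most four homotopy classes of almost complex structures on $X$ have given Chern classes.

Almost complex structures are sections of a bundle with fibre $F=SO(8)/U(4)$, a six-dimensional complex quadric. The space $F$ is simply connected, and there is a circle bundle $S^6\times S^7\to F$. Hence
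\[
\pi_2F=\pi_6F=\Z,\qquad \pi_3F=\pi_4F=\pi_5F=0,\qquad |\pi_8F|=4.
\]
The obstructions to a homotopy between two sections lie in the groups $H^i(X;\pi_iF)$. The group with $i=7$ vanishes, because $X$ is simply connected. For $i=2$ and $i=6$, the groups are torsion-free, and the difference of the classes $c_{i/2}$ is a nonzero multiple of the obstruction. Indeed, $\pi_iF\to\pi_iBU$ is injective for these $i$, since $\pi_3BSO=\pi_7BSO=0$. So if the Chern classes agree, only the group $H^8(X;\pi_8F)$, of order four, remains. This proves the claim.

Thus $N$ of the complex structures are homotopic as almost complex structures. Choose a K\"ahler form in the canonical class for each of them. These forms are cohomologous. They are homotopic through nondegenerate forms, because their compatible almost complex structures are homotopic. \qed

\subsection{Proof of Corollary~\ref{cor-rational}}
We use a theorem of Fan \cite{Fan}. For a smooth subvariety $X$ of a projective manifold $P$, it states that the GW theory of the blowup $\mathrm{Bl}_XP$ is determined by the GW theories of $P$ and $X$, the ring homomorphism $H^*(P)\to H^*(X)$, and the Chern classes of the normal bundle.

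Take the $N$ fourfolds $X_\nu$ selected in the previous proof. For every sufficiently large $M$, embed each of them in $\bP^M$ with hyperplane class $x+y$. Regarded as smooth maps from $X$, these embeddings are homotopic. They are therefore ambient isotopic for large $M$, and the isotopies identify their real normal bundles.

The complex structures on the tangent bundle of $X$ are homotopic, and so are those on the restriction of the tangent bundle of $\bP^M$. Hence the complex structures on the normal bundle are stably homotopic. For large $M$ they are homotopic.

It follows that the blowups $\mathrm{Bl}_{X_\nu}\bP^M$ are diffeomorphic, compatibly with the usual description of their cohomology. The diffeomorphisms preserve the hyperplane class $H$ and the exceptional class $E$. By the blowup formula for Chern classes, they preserve the Chern classes. By Fan's theorem, they identify the GW invariants. For a large integer $c$, the class $cH-E$ is ample on all the blowups, and we take it as the polarization. Finally,
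\[
h^{4,1}\big(\mathrm{Bl}_{X_\nu}\bP^M\big)=h^{3,0}(X_\nu),
\]
and these numbers are pairwise distinct. \qed

\begin{thebibliography}{KKPY}

\bibitem[Beh]{Beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[Cai]{Cai} J. Cai, \emph{The quartic threefold is symplectically irrational}, arXiv:2605.29143.

\bibitem[CN]{CN} D. Crowley and C. Nagy, \emph{The smooth classification of 4-dimensional complete intersections}, Geom. Topol. \textbf{29} (2025).

\bibitem[EHX]{EHX} T. Eguchi, K. Hori and C.-S. Xiong, \emph{Quantum cohomology and Virasoro algebra}, Phys. Lett. B \textbf{402} (1997), 71--80.

\bibitem[Fan]{Fan} H. Fan, \emph{Chern classes and Gromov--Witten theory of projective bundles}, Amer. J. Math. \textbf{143} (2021), 811--832.

\bibitem[Gab]{Gab} A. M. Gabrielov, \emph{Dynkin diagrams of unimodal singularities}, Funct. Anal. Appl. \textbf{8} (1974), 192--196.

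\bibitem[Get]{Get} E. Getzler, \emph{The Virasoro conjecture for Gromov--Witten invariants}, in: Algebraic Geometry: Hirzebruch 70, Contemp. Math. \textbf{241}, Amer. Math. Soc., 1999, 147--176.

\bibitem[Hir]{Hir} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954), 213--236.

\bibitem[KKPY]{KKPY} L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[Kot]{Kot} D. Kotschick, \emph{Topologically invariant Chern numbers of projective varieties}, Adv. Math. \textbf{229} (2012), 1300--1312.

\bibitem[KS]{KS} D. Kotschick and S. Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013), 637--657.

\bibitem[Kre]{Kre} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

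\bibitem[LW]{LW} A. Libgober and J. Wood, \emph{Differentiable structures on complete intersections I}, Topology \textbf{21} (1982), 469--482.

\bibitem[Voi]{Voi} C. Voisin, \emph{Hodge structures on cohomology algebras and geometry}, Math. Ann. \textbf{341} (2008), 39--69.

\bibitem[WD]{WD} J. Wang and J. Du, \emph{Geometrical realization of low-dimensional complete intersections}, Chinese Ann. Math. Ser. B \textbf{37} (2016).

\bibitem[Wu]{Wu} J. Wu, \emph{On the symplectic deformation invariance of Kodaira dimension for threefolds}, arXiv:2611.37066.

\end{thebibliography}

\end{document}
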